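\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\BPGL}{\mathrm{BPGL}}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_m}
\newcommand{\BT}{\mathrm{B}T}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sHom}{\mathcal{H}om}
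\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title[Vector bundles on families of curves]{The integral intersection theory of the moduli stack of vector bundles on a family of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the integral Chow ring of the moduli stack of rank $r$, degree $d$ vector bundles on a family of smooth curves of any genus. We show that a class is determined by its values on sums of line bundles, characterize the values that occur, and give tautological generators. For the stack $\B_{r,d}$ of vector bundles on $\pp^1$ bundles, where generators were found by H. Larson, we determine all relations. The same relations present the integral cohomology ring for a fixed complex curve of any genus. Finally, we show that the graded ring $A^*(\B_{r,d})$ determines $\pm d$ modulo $r$.
\end{abstract}

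\maketitle

\section{Introduction}

The subject of this paper is the integral Chow ring of the moduli stack of vector bundles on a family of curves. Let $S$ be a smooth connected quotient stack over a field $\Bbbk$. Let $\pi: C\to S$ be a smooth proper family of geometrically connected curves of genus $g\geq 0$, with a relatively ample line bundle $H$. An object of $\Bun_{r,d}=\Bun_{r,d}(C/S)$ over an $S$-scheme $Z$ is a vector bundle of rank $r$ and relative degree $d$ on $C_Z$. We write $\E$ for the universal bundle.

When $C=\pp\W$ is the universal $\pp^1$ bundle over $\BGL_2$, this is the stack $\B_{r,d}$ of Larson \cite{La}. When $C=\pp^1$ over a point, it is her stack $\B_{r,d}^\dagger$. Put $w_i=c_i(\W)$ and $z=c_1(\O_{\pp\W}(1))$, and write $c_i(\E)=a_i+a_i'z$. Larson proved that
\begin{equation}\label{rational}
A_\qq^*(\B_{r,d})=\qq[w_1,w_2,a_1,\ldots,a_r,a_2',\ldots,a_r'],
\end{equation}
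that $A^*(\B_{r,d})$ is the subring generated by $w_1,w_2$ and the Chern classes of the $\pi_*\E(i)$, and that it agrees with the cohomology ring. Her argument uses both that the genus is $0$ and that the family has a line bundle of degree $1$. We remove both hypotheses.

Let $\P_{r,d}$ be the stack of $r$-tuples of line bundles of total degree $d$ on the fibers of $\pi$. Its components $\P_e$ are indexed by the $e\in\zz^r$ with sum $d$, and we set $A^i(\P_{r,d})=\prod_eA^i(\P_e)$. Direct sum induces a ring homomorphism
\[\rho=(\rho_e): A^*(\Bun_{r,d})\to A^*(\P_{r,d}).\]
A class $f\in A^*(\P_{r,d})$ assigns a class $f(L_1,\ldots,L_r)\in A^*(Z)$ to each tuple of total degree $d$ over a smooth base $Z$.

To describe the image of $\rho$, let $L_1,\ldots,L_r$ be the universal line bundles over a component $Z$ of $\P_{r,d+n}$. Let $\tau$ be the universal line bundle on $\BGm$ and put $t=c_1(\tau)$. Write $C^{(n)}$ for the relative symmetric power. For $a+b=n$, let $\sigma:C^{(a)}\times_SC^{(b)}\to C^{(n)}$ be the map adding the two universal divisors $D$ and $D'$. The bundle
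\[N_{a,b}=\pi_*\sHom(\tau L_1(-D),L_2|_{D'})\oplus\pi_*\sHom(L_2(-D'),\tau L_1|_D)\]
has rank $n$, and $c_n(N_{a,b})$ has leading term $(-1)^bt^n$. Hence we may form the Laurent series
\begin{equation}\label{In}
I_n(f)=\sum_{a+b=n}\sigma_*\left(\frac{f(\tau L_1(-D),L_2(-D'),L_3,\ldots,L_r)}{c_n(N_{a,b})}\right)\in A^*(Z\times_SC^{(n)})((t^{-1})).
\end{equation}
We call $f$ \emph{admissible} if it is invariant under permuting its arguments and $I_n(f)$ is a polynomial in $t$ for every $n\geq1$ and every $Z$. (For $r=1$ there is no condition.)

For a vector bundle $E$ on the curve, let $E^{[n]}=\pi_*(E|_D)$, where $D$ is the universal divisor over $C^{(n)}$. For $\nu\in\zz_{\geq0}^r$, put $C^{(\nu)}=C^{(\nu_1)}\times_S\cdots\times_SC^{(\nu_r)}$, and let $\pr:C^{(\nu)}\times_S\Bun_{r,d}\to\Bun_{r,d}$ be the projection.

\begin{theorem}\label{main}
The map $\rho$ identifies $A^*(\Bun_{r,d})$ with the ring of admissible classes in $A^*(\P_{r,d})$, and it remains injective modulo every integer. As a group, $A^*(\Bun_{r,d})$ is generated by the classes
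\[\pr_*\Big(\gamma\cdot\prod_{j=1}^r c_{k_j}\big((\E\otimes H^m)^{[\nu_j]}\big)\Big)\qquad\text{with } m,k_j,\nu_j\geq0\text{ and }\gamma\in A^*(C^{(\nu)}).\]
If $\Bbbk=\cc$, the same statements hold for integral cohomology.
\end{theorem}

For $\pp^1$ bundles, we also find all relations. Let $U=R\pi_*\E$ and $V=R\pi_*\E(-1)$. These are $K$-classes of ranks $d+r$ and $d$, and we denote their Chern classes by $u_i$ and $v_i$. Let $h$ be the hyperplane class on $C^{(n)}=\pp(\Sym^n\W^\vee)$. We shall see that, with $\Sym^{-1}\W=0$,
\begin{equation}\label{En}
\E^{[n]}=U-\O(-h)\otimes\big(\Sym^{n-1}\W\otimes V-\det\W\otimes\Sym^{n-2}\W\otimes U\big).
\end{equation}
Expand the $j$th Chern class of the right side by the splitting principle, and reduce it by the relation $c_{n+1}(\Sym^n\W^\vee\otimes\O(h))=0$. The result is $\sum_{l=0}^nR_{n,j,l}h^l$ for explicit integer polynomials $R_{n,j,l}$ in the $w_i,u_i,v_i$. The relations express nothing more than that $\E^{[n]}$ is a vector bundle of rank $rn$.

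\begin{theorem}\label{pres}
We have
\[A^*(\B_{r,d})=\frac{\zz[w_1,w_2,u_1,u_2,\ldots,v_1,v_2,\ldots]}{\langle R_{n,j,l}: n\geq1,\ j>rn,\ 0\leq l\leq n\rangle}.\]
This ring is a free module over $\zz[w_1,w_2,a_1,\ldots,a_r]$. A basis is given by the monomial symmetric functions $m_\lambda$ of the Chern roots of $V$, for the partitions $\lambda$ with all parts less than $r$.
\end{theorem}

Here are some consequences of these theorems and their proofs.
\begin{enumerate}
\item A polynomial in \eqref{rational} lies in $A^*(\B_{r,d})$ exactly when it takes integral values on all sums of line bundles. The analogous statement holds for every family (Corollary \ref{values}).
\item Theorem \ref{main} applies to the universal curve over $\mathcal{M}_g$ for $g\geq2$. It also applies to the stack $[\B_{r,d}^\dagger/\PGL_2]$ of bundles on all smooth genus $0$ curves, for which \cite{La} gives the rational Chow ring. In characteristic not $2$, the integral ring has torsion exactly when $d$ is even, and the torsion is generated by one class of order $2$ (Corollary \ref{conics}).
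\item For a fixed complex curve of any genus, the equations $c_j(\E^{[n]})=0$ for $j>rn$ give all relations among the integral cohomology generators of Atiyah and Bott (Theorem \ref{genusg}). The equations with $n=1$ do not suffice (Example \ref{ex}).
\item The graded rings $A^*(\B_{r,d})$ and $A^*(\B_{r,d'})$ are isomorphic if and only if $d'\equiv\pm d \pmod r$ (Theorem \ref{class}). Larson proved the case $r=2$.
\end{enumerate}

\begin{remark}
For a fixed complex curve, Atiyah and Bott \cite{AB} found the rational cohomology ring and integral generators. For a fixed curve with a rational point, Hoskins and Pepin Lehalleur \cite{HPL} computed the rational motive, and hence the rational Chow groups. For a fixed $\pp^1$, presentations were given by Takeda \cite{Ta} and, through the torus-equivariant cohomology of the affine Grassmannian, by Anderson \cite{An}. Anderson also gives a basis of double monomial symmetric functions. The role of symmetric functions here goes back to Bott \cite{Bo}.

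For a general family, Theorem \ref{main} reduces the problem to the Chow rings of Picard stacks and symmetric powers, which we do not compute. We do not treat singular curves.
\end{remark}

Section \ref{prelim} collects what we need about equivariant Chow rings. In Section \ref{quot}, we determine the equivariant Chow rings of relative Quot schemes. In Section \ref{ring}, we pass to the limit and prove Theorem \ref{main}. Section \ref{rels} contains the presentations, and Section \ref{degree} treats the dependence on $d$.

\section{Preliminaries on equivariant Chow rings}\label{prelim}

By a quotient stack we mean the quotient of a finite type algebraic space by a linear algebraic group. We use the Chow rings of smooth quotient stacks defined in \cite{EG}. They satisfy homotopy invariance, excision and the self-intersection formula. Given such a stack $Z$ and an integer $i$, there is an algebraic space $Z'$, open in a vector bundle over $Z$, whose complement has codimension greater than $i$ in each fiber. We call $Z'$ a \emph{model}. Base change to $Z'$ does not affect the Chow groups in degrees at most $i$ of stacks smooth over $Z$.

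Let $T=\mathbb{G}_m^r$, let $\tau_1,\ldots,\tau_r$ be the universal line bundles on $\BT$, and put $t_j=c_1(\tau_j)$. Then $A^*(Z\times\BT)=A^*(Z)[t_1,\ldots,t_r]$.

The stack $\Bun_{r,d}$ is smooth over $S$, and its finite type open substacks are quotient stacks. In each fiber, the Harder--Narasimhan stratum with ranks $r_j$ and degrees $d_j$ has codimension $\sum_{j<l}(r_ld_j-r_jd_l+r_jr_l(g-1))$. Only finitely many strata have codimension at most $i$. Thus there is a finite type open $\U$ whose complement has codimension greater than $i$, and $A^i(\Bun_{r,d})=A^i(\U)$ for any such $\U$.

The next lemma is what lets us work integrally, whatever torsion the base may have.

\begin{Lemma}\label{monic}
Let $R$ be a ring. For $i<j$, let $P_{ij}\in R[t_1,\ldots,t_r]$ be a monic polynomial in $t_j-t_i$ with coefficients in the center of $R$. Then $\prod P_{ij}$ is a nonzerodivisor, and an element divisible by each $P_{ij}$ is divisible by $\prod P_{ij}$.
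\end{Lemma}

\begin{proof}
Any two of the differences $t_j-t_i$ with $i<j$ are part of a basis of $\bigoplus\zz t_j$, so we may use them as two of the variables. A monic polynomial in one variable is a nonzerodivisor, and it remains one modulo a polynomial in another variable. Both claims follow by induction on the number of factors.
\end{proof}

\section{Localization on Quot schemes}\label{quot}

Let $Z$ be a smooth quotient stack with a map to $S$, and let $L_1,\ldots,L_r$ be line bundles on $C_Z$. On the curve over $Z\times\BT$, put $M_j=\tau_jL_j$ and $M=\bigoplus M_j$. Let $Q\to Z\times\BT$ be the relative Quot scheme of subsheaves $E\subset M$ of colength $n$. Since $E$ is locally free and $M/E$ is torsion, $Q$ is smooth and projective of relative dimension $rn$, with relative tangent bundle $\pi_*\sHom(E,M/E)$.

For $\nu\in\zz_{\geq0}^r$ with sum $n$, the subsheaves $\bigoplus M_j(-D_j)$ define a closed embedding
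\[\iota_\nu:F_\nu:=(Z\times_SC^{(\nu)})\times\BT\longrightarrow Q.\]
Its normal bundle is $\bigoplus_{i\neq j}N_\nu^{ij}$, where $N_\nu^{ij}=\pi_*\sHom(M_i(-D_i),M_j|_{D_j})$. The Euler class $\epsilon_\nu^{ij}$ of $N_\nu^{ij}$ is a monic polynomial of degree $\nu_j$ in $t_j-t_i$, with coefficients in $A^*(Z\times_SC^{(\nu)})$. Put
\[\epsilon_\nu=\prod_{i\neq j}\epsilon_\nu^{ij}\qquad\text{and}\qquad\epsilon_\nu^+=\prod_{i<j}\epsilon_\nu^{ij}.\]

\subsection{The stratification}
We use the relative version of the Bia{\l}ynicki-Birula stratification found in \cite{BGL}. Let $Q_\nu\subset Q$ be the locally closed substack where, for each $j$, the cokernel of $M_1\oplus\cdots\oplus M_j\to M/E$ is flat of length $\nu_{j+1}+\cdots+\nu_r$. Order the $\nu$ lexicographically. These lengths are upper semicontinuous, so $Q_{\geq\nu}=\bigcup_{\mu\geq\nu}Q_\mu$ and $Q_{>\nu}=\bigcup_{\mu>\nu}Q_\mu$ are open.

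Over $Q_\nu$, the sheaves $E_j=E\cap(M_1\oplus\cdots\oplus M_j)$ satisfy $E_j/E_{j-1}=M_j(-D_j)$ for divisors $D_j$ of degree $\nu_j$. Given $E_{j-1}$ and $D_j$, a choice of $E_j$ is the same as a homomorphism
\[M_j(-D_j)\to(M_1\oplus\cdots\oplus M_{j-1})/E_{j-1}.\]
So $Q_\nu\to F_\nu$ is a tower of vector bundles with zero section $\iota_\nu$. The normal bundle of $Q_\nu$ restricts on $F_\nu$ to $\bigoplus_{i<j}N_\nu^{ij}$. Call its rank $c(\nu)$. The following is an instance of the Euler class argument of \cite{AB}.

\begin{Lemma}\label{inj}
There are exact sequences
\begin{equation}\label{ses}
0\to A^{*-c(\nu)}(F_\nu)\to A^*(Q_{\geq\nu})\to A^*(Q_{>\nu})\to0,
\end{equation}
in which the image of $\gamma\in A^*(F_\nu)$ restricts to $\epsilon_\nu^+\gamma$ on $F_\nu$. The restriction $A^*(Q)\to\prod_\nu A^*(F_\nu)$ is injective, and it remains so modulo every integer $\ell$.
\end{Lemma}

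\begin{proof}
Homotopy invariance and excision give right exactness, and the self-intersection formula gives the restriction to $F_\nu$. By Lemma \ref{monic}, $\epsilon_\nu^+$ is a nonzerodivisor, both integrally and modulo $\ell$. This gives left exactness.

Suppose $\xi$ restricts to zero on every $F_\nu$, and assume inductively that it vanishes on $Q_{>\nu}$. On $Q_{\geq\nu}$ it is then the image of some $\gamma$ with $\epsilon_\nu^+\gamma=0$, so it vanishes there too. The same induction works modulo $\ell$.
\end{proof}

We need the localization formula (compare \cite{EG2}) in the following form. We invert $\epsilon_\nu$ in the ring of iterated Laurent series $A^*(Z\times_SC^{(\nu)})((t_r^{-1}))\cdots((t_1^{-1}))$ and push forward coefficient by coefficient. No integers are inverted.

\begin{Lemma}\label{loc}
Let $Y=Z$ or $Y=Z\times_SC^{(n)}$. Let $\beta:Q\to Y\times\BT$ be the projection in the first case, and the map sending $E$ to the divisor of $\det E\to\det M$ in the second. For $\xi\in A^*(Q)$,
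\[\beta_*\xi=\sum_\nu(\beta\iota_\nu)_*\big(\iota_\nu^*\xi/\epsilon_\nu\big).\]
\end{Lemma}

\begin{proof}
We may take $\xi$ homogeneous. The coefficient of a given monomial in the $t_j$ then lies in a single Chow group of $Y$, so we may replace $Z$ by a model. Now classes of positive degree on $Z\times_SC^{(\nu)}$ are nilpotent, and $\epsilon_\nu$ becomes a unit on inverting $\prod_{i<j}(t_i-t_j)$. After this localization, $\xi$ and $\sum\iota_{\nu*}(\iota_\nu^*\xi/\epsilon_\nu)$ have the same restrictions to all $F_\nu$. They are equal by Lemma \ref{inj}. Apply $\beta_*$ and expand.
\end{proof}

Let $Q'\to Z\times\BGm$ be the Quot scheme of colength $n$ subsheaves of $\tau L_1\oplus L_2$. Its base change along $\tau=\tau_1\tau_2^{-1}$ is the stack $Q$ for $r=2$. Applying Lemma \ref{loc} and setting $t_2=0$, we find that for every $\xi\in A^*(Q')$,
\begin{equation}\label{rank2}
\sum_{a+b=n}\sigma_*\big(\iota_{(a,b)}^*\xi/c_n(N_{a,b})\big)\quad\text{is a polynomial in }t.
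\end{equation}

\subsection{The image of restriction}
We now show that these rank $2$ conditions are the only ones. The reduction to pairs follows the principle of Chang and Skjelbred \cite{CS}. The use of the localization formula to write down conditions is due to Evain \cite{Ev}. Braden, Chen and Sottile \cite{BCS} applied it integrally to Quot schemes on a fixed $\pp^1$, using a larger torus with isolated fixed points.

Let $f=(f_\nu)\in\prod A^*(F_\nu)$, and fix $\nu$ and $i<j$. For $a+b=\nu_j$, replace the factor $C^{(\nu_j)}$ of $F_\nu$ by $C^{(a)}\times_SC^{(b)}$. The resulting stack has a map $\sigma$ to $F_\nu$, given by $D_j=D+D'$. It also has a map $\kappa$ to $F_\mu$, given by taking $D_i+D$ and $D'$ as the $i$th and $j$th divisors. Here $\mu_i=\nu_i+a$, $\mu_j=b$, and the other entries are unchanged. Define
\[I_\nu^{ij}(f)=\sum_{a+b=\nu_j}\sigma_*\big(\kappa^*f_\mu/c_{\nu_j}(N_{a,b})\big),\]
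expanded in $t_i^{-1}$, where $N_{a,b}$ is formed with $\tau_i$, $L_i(-D_i)$, $M_j$ in place of $\tau$, $L_1$, $L_2$.

\begin{Lemma}\label{image}
The tuple $f$ comes from $A^*(Q)$ if and only if every $I_\nu^{ij}(f)$ is a polynomial in $t_i$.
\end{Lemma}

\begin{proof}
Let $Z'$ be obtained from $F_\nu$ by omitting the factor $C^{(\nu_j)}$ and the $i$th copy of $\BGm$. Let $Q'\to Z'\times\BGm$ be the Quot scheme of colength $\nu_j$ subsheaves of $\tau_iL_i(-D_i)\oplus M_j$. Adding the summands $M_l(-D_l)$ for $l\neq i,j$ gives a map $Q'\to Q$, which restricts to $\kappa$ on the split loci. So \eqref{rank2} shows that the conditions are necessary.

Conversely, suppose $f\neq0$ satisfies the conditions, and let $\nu$ be the largest index with $f_\nu\neq0$. The terms of $I_\nu^{ij}(f)$ with $a>0$ have $\mu>\nu$, so they vanish. The remaining term is $f_\nu/\epsilon_\nu^{ij}$. Thus $f_\nu$ is divisible by $\epsilon_\nu^{ij}$ for all $i<j$, and Lemma \ref{monic} gives $f_\nu=\epsilon_\nu^+\gamma$. By \eqref{ses}, there is a class on $Q$ which restricts to $f_\nu$ on $F_\nu$ and to zero on $Q_{>\nu}$. Subtracting its restrictions from $f$ preserves the conditions and lowers $\nu$. We conclude by induction.
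\end{proof}

\section{The integral Chow ring}\label{ring}

Following Bifet, Ghione and Letizia \cite{BGL}, we approximate $\Bun_{r,d}$ by Quot schemes. Let $Q^m$ be the stack $Q$ for $Z=S$, all $L_j=H^m$, and $n=rm\deg H-d$. The universal subsheaf and its summands on $F_\nu$ define maps
\[q:Q^m\to\Bun_{r,d}\times\BT,\qquad q_\nu:F_\nu\to\P_e\times\BT\quad(e_j=m\deg H-\nu_j).\]

\begin{Lemma}\label{approx}
Fix $i$, a finite type open $\U\subset\Bun_{r,d}$, and a finite set $\Gamma$ of degree vectors $e$. For $m\gg0$, the map $q^{-1}(\U\times\BT)\to\U\times\BT$ and the maps $q_\nu$ with $e\in\Gamma$ induce isomorphisms on Chow groups in degrees at most $i$.
\end{Lemma}

\begin{proof}
By boundedness, for $m\gg0$ we have $H^1(E^\vee\otimes H^m(-D))=0$ for every geometric point $E$ of $\U$ and every effective divisor $D$ of degree at most $i+1$. Then $\pi_*\sHom(\E,M)$ is a vector bundle on $\U\times\BT$, and $q^{-1}(\U\times\BT)$ is its open substack of fiberwise injective maps. In each fiber, evaluation at $i+1$ distinct points of the curve is surjective. A map that is not injective has zero determinant at all of these points. So the complement has codimension at least $i+1$, and we conclude by homotopy invariance and excision. The same argument applies to $q_\nu$, one line bundle at a time.
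\end{proof}

Suppose in addition that the complement of $\U$ has codimension greater than $i$. In degrees at most $i$, restricting to $q^{-1}(\U\times\BT)$ and then setting all $t_j=0$ defines an $A^*(S)$-linear map
\begin{equation}\label{retract}
\mathrm{ret}:A^*(Q^m)\to A^*(\Bun_{r,d})\qquad\text{with}\qquad\mathrm{ret}\circ q^*=\mathrm{id}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a degree $i$.

\emph{Injectivity.} Choose $m$ for which \eqref{retract} is defined, and let $\Gamma_0$ be the finite set of vectors $e$ corresponding to the $F_\nu\subset Q^m$. Let $\ell\geq0$. If $\xi\in A^i(\Bun_{r,d})$ and $\rho_e(\xi)$ is a multiple of $\ell$ for all $e\in\Gamma_0$, then $q^*\xi$ is a multiple of $\ell$ by Lemma \ref{inj}. By \eqref{retract}, so is $\xi$. Thus $(\rho_e)_{e\in\Gamma_0}$ is already injective in degree $i$, integrally and modulo every integer.

\emph{The image.} Let $f=\rho(\xi)$. It is clearly symmetric. Adding $L_3\oplus\cdots\oplus L_r$ maps the Quot scheme $Q'$ of $\tau L_1\oplus L_2$ to $\Bun_{r,d}$. The sum \eqref{rank2} for the pullback of $\xi$ is $I_n(f)$. Hence $f$ is admissible.

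Conversely, let $f$ be admissible of degree $i$, and let $\Gamma\supset\Gamma_0$ be finite. Choose $\U$ containing the images of the $\P_e$ for $e\in\Gamma$, with complement of codimension greater than $i$. Take $m$ as in Lemma \ref{approx}, and put $f_\nu=f(M_1(-D_1),\ldots,M_r(-D_r))\in A^i(F_\nu)$. Since $f$ is symmetric and $\sigma_*$ commutes with base change, each series in Lemma \ref{image} is a pullback of one of the series \eqref{In}. So $(f_\nu)$ comes from a class on $Q^m$.

The restriction of this class to $q^{-1}(\U\times\BT)$ is the pullback of some $\eta\in A^i(\Bun_{r,d}\times\BT)$. For $e\in\Gamma$, the classes $\eta|_{\P_e\times\BT}$ and $f|_{\P_e}$ have the same pullback under $q_\nu$, so they are equal. Setting all $t_j=0$ in $\eta$ gives a class $\xi_\Gamma$ with $\rho_e(\xi_\Gamma)=f|_{\P_e}$ for $e\in\Gamma$. As $\Gamma\supset\Gamma_0$, the first step shows that $\xi_\Gamma$ does not depend on $\Gamma$. Therefore $\rho(\xi_\Gamma)=f$.

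\emph{Generators.} We combine Lemma \ref{loc} with the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES}. Take $\U$ and $m$ as in \eqref{retract}, and let $\beta:\U\times_SQ^m\to\U\times\BT$ be the projection. On its source we have the rank $rn$ bundle $K=\pi_*\sHom(\E,M/E)$, where $\E$ comes from $\U$ and $E$ from $Q^m$. Base change $\beta$ along $q^{-1}(\U\times\BT)\to\U\times\BT$. Then $\E$ also becomes a subsheaf of $M$, and the composite $\E\to M\to M/E$ is a section of $K$. Its zero scheme is the diagonal $\E=E$, which has codimension $rn$. Hence, for $\xi\in A^i(\Bun_{r,d})$, the classes $\xi$ and $\beta_*(q^*\xi\cdot c_{rn}(K))$ have the same pullback under $q$. They are equal by Lemma \ref{approx}. Lemma \ref{loc}, with $Z=\U$, now gives
\[\xi=\sum_\nu\pr_*\Big(\frac{q_\nu^*\rho(\xi)}{\epsilon_\nu}\cdot\prod_{j=1}^rc_{r\nu_j}\big(\tau_j\otimes(\E^\vee\otimes H^m)^{[\nu_j]}\big)\Big).\]
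The coefficients of $q_\nu^*\rho(\xi)/\epsilon_\nu$ lie in $A^*(C^{(\nu)})$. Taking the constant term writes $\xi$ as a finite sum of classes of the stated form, with $\E^\vee$ in place of $\E$. The isomorphism $\Bun_{r,d}\cong\Bun_{r,-d}$ given by dualizing yields the claim.

Over $\cc$, all of the above arguments apply to integral cohomology, with the Gysin sequence in place of excision. In \eqref{ses}, surjectivity on the right then follows from injectivity on the left.
\end{proof}

\begin{Example}
For $C=\pp^1$ over a point, $A^*(\P_e)=\zz[x_1,\ldots,x_r]$ and $C^{(n)}=\pp^n$. The coefficient of $h^0$ in $I_n(f)$ is
\[(t+x_1-x_2)^{-n}\sum_{a+b=n}(-1)^b\binom{n}{b}f_{(e_1-a,e_2-b,e_3,\ldots,e_r)}(x_1+t,x_2,\ldots,x_r).\]
So in this case admissibility includes finite difference congruences of the kind found by Goresky, Kottwitz and MacPherson \cite{GKM} for affine Grassmannians.
\end{Example}

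\begin{Corollary}\label{values}
A class in $A_\qq^*(\Bun_{r,d})$ comes from an integral class if and only if its restriction to each $\P_e$ does. In particular, $A^*(\B_{r,d})$ consists of the polynomials in \eqref{rational} which, for all $e\in\zz^r$ with sum $d$, are sent into $\zz[w_1,w_2,x_1,\ldots,x_r]$ by the substitution
\begin{equation}\label{subst}
t^r+\sum_{i=1}^r(a_i+a_i'z)t^{r-i}=\prod_{j=1}^r(t+x_j+e_jz)\mod (z^2+w_1z+w_2).
\end{equation}
\end{Corollary}

\begin{proof}
Suppose $\xi/\ell$ has integral restrictions, where $\xi\in A^i(\Bun_{r,d})$. Each $\rho_e(\xi)$ is a multiple of $\ell$ plus a torsion class. Choose $\ell'>0$ killing these torsion classes for the finitely many $e\in\Gamma_0$. By the first step of the proof above, $\ell'\xi$ is a multiple of $\ell\ell'$. So $\xi/\ell$ comes from an integral class. For $\B_{r,d}$ we have $\P_e=\BGL_2\times\BT$, and $\rho_e$ is given by \eqref{subst}.
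\end{proof}

Now let $C$ be the universal genus $0$ curve over $S=\BPGL_2$, in characteristic not $2$. By \cite{Pa,MV}, $A^*(S)=\zz[c_2,c_3]/\langle2c_3\rangle$, where the $c_i$ are the Chern classes of the adjoint representation. Over $\cc$, this is the even part of $H^*(\mathrm{BSO}_3;\zz)=\zz[p_1,W_3]/\langle2W_3\rangle$, via $c_2=-p_1$ and $c_3=W_3^2$.

\begin{Corollary}\label{conics}
The torsion subgroup of $A^*([\B_{r,d}^\dagger/\PGL_2])$ is the ideal generated by $c_3$. It is nonzero if and only if $d$ is even. Over $\cc$, the cycle class map is an isomorphism onto the even cohomology.
\end{Corollary}

\begin{proof}
We first check the first and last assertions for the stacks $F_\nu=C^{(\nu)}\times\BT$. For $n$ even, $C^{(n)}=\pp(\pi_*\omega_\pi^{-n/2})$. So if all $\nu_j$ are even, both assertions follow from the projective bundle theorem.

For $n=2l+1$, the stack of degree $n$ line bundles is $\BGL_2$, and $C^{(n)}$ is the complement of the zero section in $\Sym^n\W^\vee\otimes(\det\W)^l$. The Euler class of this bundle is a product of linear forms in the Chern roots of $\W$, each with coefficients summing to $-1$. It is therefore nonzero modulo every prime. Hence $A^*(C^{(n)})$ is torsion-free, so that $c_3=0$ there, and it equals the cohomology ring by the Gysin sequence. Over $C^{(n)}$ the curve has a line bundle of degree $1$, so all other symmetric powers become projective bundles. This treats the remaining $\nu$.

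Since $2c_3=0$, the property that the torsion of an $A^*(S)$-module consists of the multiples of $c_3$ is preserved by extensions. By \eqref{ses} and the five lemma, both assertions hold for $Q^m$. They pass to $\Bun_{r,d}$ by \eqref{retract}.

If $d$ is odd, every $e$ has an odd entry. Then $\P_e\cong\BGL_2\times\BGm^{r-1}$, so $c_3=0$ by Theorem \ref{main}. If $d$ is even, $c_3$ is nonzero on $\P_{(d,0,\ldots,0)}=S\times\BT$.
\end{proof}

\section{Generators and relations}\label{rels}

View $\Lambda=\zz[v_1,v_2,\ldots]$ as the ring of symmetric functions, with $v_i$ the elementary ones. The $m_\lambda$ with $\lambda_1\geq r$ span an ideal $I\subset\Lambda$. Let $\Sigma_{j,n}$ be the sum of the $m_\lambda$ over the partitions of $j$ with exactly $n$ parts. If $V$ is a $K$-class of rank $d$ with Chern classes $v_i$, then
\begin{equation}\label{ratio}
\frac{c(V)}{c(V\otimes\O(-h))}=\sum_{j,l\geq0}(-1)^j\,\Sigma_{j,l}\,h^l(1-h)^{-d-j}.
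\end{equation}
Indeed, we may take $V$ to be a sum of line bundles with Chern classes $y_i$ plus a multiple of $\O$. The left side is then
\[(1-h)^{-d}\prod_i\frac{(1+y_i)(1-h)}{1+y_i-h}=(1-h)^{-d}\prod_i\Big(1+h\sum_{k\geq1}\Big(\frac{-y_i}{1-h}\Big)^k\Big).\]

\begin{Lemma}\label{symm}
Let $J\subset\Lambda$ be an ideal. Suppose that for all $n\geq1$ and $j>(r-1)n$, it contains an element $\Sigma_{j,n}+\sum_{l<n}k_l\Sigma_{j,l}$ with $k_l\in\zz$. Then $I\subset J$.
\end{Lemma}

\begin{proof}
We show that $m_\lambda\in J$ whenever $\lambda_1\geq r$, by induction on the number $n$ of parts. Suppose first that the parts are not all equal. Let $\mu$ consist of the parts equal to $\lambda_1$, and $\mu'$ of the others. Then $m_\mu m_{\mu'}$ is $m_\lambda$ plus terms with fewer than $n$ parts and largest part at least $r$. These terms and $m_\mu$ lie in $J$ by induction, so $m_\lambda$ does too.

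Now let $\lambda=(k^n)$ with $k\geq r$, and take $j=kn$. Every other partition of $j$ with at most $n$ parts has largest part at least $r$, and has already been treated. The given element of $J$ is therefore congruent to $m_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pres}]
The Euler sequence gives $\O(-2)=\W\otimes\O(-1)-\det\W$ in the $K$-theory of $\pp\W$. By induction,
\[\O(-n)=\Sym^{n-1}\W\otimes\O(-1)-\det\W\otimes\Sym^{n-2}\W.\]
The universal divisor over $C^{(n)}$ has $\O(-D)=\O(-n)\boxtimes\O(-h)$, and $\E^{[n]}=R\pi_*\E-R\pi_*\E(-D)$. This proves \eqref{En}.

Let $A$ be the ring presented in the theorem. As $\E^{[n]}$ is a vector bundle of rank $rn$, there is a homomorphism $A\to A^*(\B_{r,d})$. The Euler relation also expresses every $R\pi_*\E(i)$ in terms of $U$, $V$ and $\W$. So this homomorphism is surjective by \cite[Lemma 3.3]{La}.

For $n=1$ we have $h=z+w_1$. Define $a_i\in A$, for all $i\geq1$, by writing the $i$th Chern class of the right side of \eqref{En} as $a_i+a_i'z$. The relations with $n=1$ give $a_i=0$ for $i>r$. Let $\bar A=A/\langle w_1,w_2,a_1,\ldots,a_r\rangle$. Modulo $w_1,w_2$ we have $1+\sum a_i=c(U)/c(V)$. Hence $u_i=v_i$ in $\bar A$, and $\bar A$ is a quotient of $\Lambda$.

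To compute over $\bar A$, we may take $\W$ trivial and $U=V+\O^{\oplus r}$ in \eqref{En}. The total Chern class becomes
\[(1-h)^{r(n-1)}\,\frac{c(V)}{c(V\otimes\O(-h))}\mod h^{n+1}.\]
By \eqref{ratio}, $(-1)^jR_{n,n+j,n}$ reduces to $\Sigma_{j,n}$ plus an integer combination of the $\Sigma_{j,l}$ with $l<n$. It is one of our relations when $j>(r-1)n$. By Lemma \ref{symm}, $\bar A$ is spanned by the $m_\lambda$ with $\lambda_1<r$.

Let $F$ be the free $\zz[w_1,w_2,a_1,\ldots,a_r]$-module on these $m_\lambda$. The graded Nakayama lemma gives surjections $F\to A\to A^*(\B_{r,d})$. The partitions with $\lambda_1<r$ have generating function $\prod_{i=1}^{r-1}(1-t^i)^{-1}$, which is the Hilbert series of $\qq[a_2',\ldots,a_r']$. By \eqref{rational}, $F$ and $A^*(\B_{r,d})$ have the same rank in each degree. Since $F$ is free, both surjections are isomorphisms.
\end{proof}

In particular,
\begin{equation}\label{fiber}
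A^*(\B_{r,d})/\langle w_1,w_2,a_1,\ldots,a_r\rangle=\Lambda/I.
\end{equation}

\begin{Example}\label{ex}
Let $r=2$ and impose only the relations with $n=1$. In place of $\Lambda/I$ one obtains $\Lambda/\langle m_{(2)},m_{(3)},\ldots\rangle$. In degree $4$, this ideal is spanned by $m_{(4)}$, $m_{(3,1)}$, $m_{(2,1,1)}$ and $2m_{(2,2)}$. So $m_{(2,2)}$ survives as a class of order $2$, and relations with $n\geq2$ are needed.
\end{Example}

Now let $C$ be a fixed complex curve of genus $g$, with a point $x$. The stack $\Bun_{r,d}$ has the homotopy type of the degree $d$ component $\mathrm{Map}_d(C,\mathrm{BU}(r))$ of the mapping space. Let $a_i$ and $b_i^1,\ldots,b_i^{2g}$ be the K\"unneth components of $c_i(\E)$ along $H^0(C)$ and $H^1(C)$, and let $v_i=c_i(R\pi_*\E(-x))$. By \cite[Theorem 2.15 and Proposition 2.20]{AB}, these classes generate $H^*(\Bun_{r,d};\zz)$, which is torsion-free with Poincar\'e series
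\begin{equation}\label{poincare}
\prod_{i=1}^r\frac{(1+t^{2i-1})^{2g}}{1-t^{2i}}\prod_{i=1}^{r-1}\frac1{1-t^{2i}}.
\end{equation}
Letting the rank go to infinity, we see that $R_g=H^*(\mathrm{Map}_d(C,\mathrm{BU});\zz)$ is the polynomial ring on all $a_i,v_i$ tensored with the exterior algebra on all $b_i^k$. Normalize the universal $K$-class $\E$ on $C\times\mathrm{Map}_d(C,\mathrm{BU})$ to have rank $r$, and put $\E^{[n]}=\pi_!(\E\otimes\O_D)$. Its Chern classes lie in $H^*(C^{(n)})\otimes R_g$. They can be computed by Riemann--Roch, since this ring is torsion-free.

\begin{theorem}\label{genusg}
The ring $H^*(\Bun_{r,d};\zz)$ is the quotient of $R_g$ by the ideal generated by the K\"unneth components of $c_j(\E^{[n]})$ for $n\geq1$ and $j>rn$.
\end{theorem}

\begin{proof}
The quotient $A$ surjects onto $H^*(\Bun_{r,d};\zz)$. The relations with $n=1$ kill $a_i$ and $b_i^k$ for $i>r$. The homomorphism $R_g\to\Lambda$ killing all $a_i$ and $b_i^k$ is induced by the class $\O^{\oplus r}+\O_x\boxtimes V$ on $C\times\mathrm{BU}$, where $V$ is universal of rank $d$. For this class,
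\[c(\E^{[n]})=c(\O^{[n]})^r\,\frac{c(V)}{c(V\otimes\O(-h))},\]
where $h$ is the divisor $x+C^{(n-1)}$. Since $h^n$ has degree $1$, formula \eqref{ratio} shows that $(-1)^j\int_{C^{(n)}}c_{n+j}(\E^{[n]})$ has the form required in Lemma \ref{symm}. As before, the $m_\lambda$ with $\lambda_1<r$ generate $A$ as a module over the polynomial and exterior algebra on the $a_i,b_i^k$ with $i\leq r$. The free module on these elements has Poincar\'e series \eqref{poincare}, so it maps isomorphically onto both $A$ and $H^*(\Bun_{r,d};\zz)$.
\end{proof}

\section{Dependence on the degree}\label{degree}

\begin{theorem}\label{class}
The graded rings $A^*(\B_{r,d})$ and $A^*(\B_{r,d'})$ are isomorphic if and only if $d'\equiv\pm d\pmod r$. The same holds for $A^*(\B_{r,d}^\dagger)$ and $A^*(\B_{r,d'}^\dagger)$.
\end{theorem}

If the congruence holds, twisting and dualizing give isomorphisms of stacks. The converse for $r=2$ is \cite[Corollary 5.6]{La}, so we assume $r\geq3$. Our strategy is to recover the maps $\rho_e$ from the abstract ring by reducing modulo primes.

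Recall from \cite{La} that $A^*(\B_{r,d}^\dagger)=A^*(\B_{r,d})/\langle w_1,w_2\rangle$. Put $A_d=A^*(\B_{r,d}^\dagger)[y]$, where $y$ has degree $1$.

\begin{Lemma}\label{stable}
If there is a graded isomorphism $\phi:A_{d'}\to A_d$, then $d'\equiv\pm d\pmod r$.
\end{Lemma}

\begin{proof}
Let $s_k$ be the $k$th Newton polynomial in the $v_i$, and put $s_0=d$. The map $\rho_e:A_d\to\zz[x_1,\ldots,x_r,y]$ sends $a_i$ to the $i$th elementary symmetric function of the $x_j$, and $s_k$ to $\sum e_jx_j^k$. Since $\rho$ is injective, $\sum_{i=0}^r(-1)^ia_is_{k+r-i}=0$ for $k\geq0$, where $a_0=1$. It follows that $A_d\otimes\qq=\qq[a_1,\ldots,a_r,s_1,\ldots,s_{r-1},y]$.

Let $\psi$ be a homomorphism from $A_d$ to an algebraically closed field. Its \emph{roots} $\xi_j$ are the roots of $\sum(-1)^i\psi(a_i)t^{r-i}$. If they are distinct, the recurrence gives unique \emph{exponents} $\eta_j$ with $\psi(s_k)=\sum\eta_j\xi_j^k$ for all $k\geq0$. We need three facts. The first two are the usual argument for the rank one case of the $p$-curvature conjecture.

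(a) \emph{In characteristic $p$, the exponents lie in $\ff_p$.} Indeed, $s_{pk}\equiv s_k^p$ modulo $p$, so $\sum_j(\eta_j-\eta_j^p)\xi_j^{pk}=0$ for all $k\geq0$. The $\xi_j^p$ are distinct, so $\eta_j=\eta_j^p$.

(b) \emph{If the image of $\psi$ lies in a finitely generated domain $R$ of characteristic $0$, the exponents are rational.} Enlarge $R$ to contain the $\xi_j$ and the $(\xi_i-\xi_j)^{-1}$, and hence the $\eta_j$. By (a) and Chevalley's theorem, all closed points in a dense open subset of $\operatorname{Spec}\zz[\eta_j]$ have prime residue fields. So $\eta_j$ is algebraic, and almost all primes split completely in $\qq(\eta_j)$. By Chebotarev's theorem, $\eta_j\in\qq$.

(c) \emph{In characteristic $p$, if $\psi$ kills $y$ and the $a_i$, it kills all classes of positive degree.} This follows from \eqref{fiber}, since $m_\lambda^p\equiv m_{p\lambda}$ modulo $p$.

Call $e$ \emph{good} if $\rho_e\phi$ has distinct roots and distinct exponents. These conditions define a nonempty open subset of $\operatorname{Spec}(A_{d'}\otimes\qq)$, and $\rho_e$ depends polynomially on $e$. So the good $e$ are the lattice points in a nonempty Zariski open subset of the hyperplane $\sum e_j=d$.

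Let $e$ be good. Denote the roots and exponents of $\rho_e\phi$ by $x_j'$ and $e_j'$, and put $y'=\rho_e\phi(y)$. By (b), the $e_j'$ are distinct rational numbers. The Galois group of $\qq(x,y)$ permutes the pairs $(x_j',e_j')$, so it fixes each $x_j'$. As roots of a monic homogeneous polynomial over $\zz[x,y]$, the $x_j'$ are then integral linear forms. If $x'$ and $y'$ vanish at a point of $\ff_p^{r+1}$, then by (c) so does $\rho_e$ of every class of positive degree, and the point is $0$. Thus $x_1',\ldots,x_r',y'$ is a $\zz$-basis of the linear forms. Since $\sum e_j'x_j'=\rho_e\phi(s_1)$ is integral, $e'\in\zz^r$.

Let $X_e\subset\operatorname{Spec}(A_d\otimes\qq)$ be the image of the finite map defined by $\rho_e$. It determines $e$ up to order, and a point with distinct roots lies on at most one of these subvarieties. We have shown that $\phi$ carries $X_e$ onto $X_{e'}$.

The image of a point with $x_i=x_j$ does not change when $(e_i,e_j)$ is replaced by $(e_i+k,e_j-k)$. For large $k$, the new vector is good and is not a permutation of $e$. So the corresponding point of $X_{e'}$ lies on a second such subvariety, and has a repeated root. Hence $x_i-x_j$ divides $\prod_{k<l}(x_k'-x_l')$. All these forms are primitive, so $\{x_i-x_j\}=\{x_k'-x_l'\}$. Every automorphism of the root system of type $\mathrm{A}_{r-1}$ is a permutation up to sign. After reordering, we therefore have $x_i'-x_j'=\pm(x_i-x_j)$, with the same sign for all $i,j$.

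Put $\theta_d=s_1-\frac dra_1$, and write $\phi(\theta_{d'})=\alpha\theta_d+\alpha'a_1+\alpha''y$ with rational coefficients. Applying $\rho_e$ and comparing coefficients gives $\alpha'=\alpha''=0$ and
\begin{equation}\label{scale}
e_j'-\frac{d'}r=\pm\alpha\Big(e_j-\frac dr\Big).
\end{equation}
Since $r\geq3$, for each prime $p$ there is a good $e$ whose entries are not all congruent modulo $p$. Taking differences in \eqref{scale} shows that $\alpha\in\zz$. The same argument for $\phi^{-1}$ shows that $\alpha^{-1}\in\zz$. So $\alpha=\pm1$, and \eqref{scale} gives the congruence.
\end{proof}

\begin{Lemma}\label{delta}
A graded isomorphism $\phi:A^*(\B_{r,d'})\to A^*(\B_{r,d})$ sends $\delta=w_1^2-4w_2$ to $\pm\delta$.
\end{Lemma}

\begin{proof}
For $e\in\overline\qq^r$ with sum $d$, let $X_e\subset\operatorname{Spec}(A^*(\B_{r,d})\otimes\overline\qq)$ now denote the image of the finite map \eqref{subst}. It is irreducible of dimension $r+2$. Let $P(t,z)$ be the left side of \eqref{subst}. At a geometric point with $\delta\neq0$, let $z_0,z_1$ be the roots of $z^2+w_1z+w_2$, put $\hbar=z_1-z_0$, and factor $P(t,z_k)=\prod_j(t+y_{k,j})$. Each ordering of the $y_{1,j}$ gives $r$ \emph{ratios} $(y_{1,j}-y_{0,j})/\hbar$. The point lies on $X_e$ exactly when the ratios of some ordering are the entries of $e$. This happens for only finitely many $e$.

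At a point of characteristic $p$ with $\delta\neq0$, some ordering has all its ratios in $\ff_p$. To see this, put $G(t)=\sum_{i\geq0}v_i(t-z_1-w_1)^{d-i}$, a Laurent series in $t^{-1}$. By \eqref{En} with $n=1$, we have $P(t,z_1)/P(t,z_0)=G(t+\hbar)/G(t)$. The product of the translates of this series by $\ff_p\hbar$ is $1$. So each coset of $\ff_p\hbar$ contains equally many $y_{0,j}$ and $y_{1,j}$.

Call $e\in\zz^r$ with sum $d$ \emph{good} if $\rho_e\phi(\delta)\neq0$. This is again a nonempty Zariski open condition. For good $e$, let $R\supset\zz[x,w]$ be a finitely generated domain containing the elements $z_k$, $y_{k,j}$ and $\hbar^{-1}$ attached to $\rho_e\phi$. We claim that some ordering has all its ratios in $\overline\qq$. If not, choose a transcendental ratio $\eta$ from each ordering, and localize $R$ so that it is flat over each $\zz[\eta]$. For a prime $p$ with $R/p\neq0$, the product $\prod_\eta(\eta^p-\eta)$ is a nonzerodivisor in $R/p$. It is thus nonzero at some closed point, contradicting the previous paragraph. So $\phi$ carries $X_e$ into some $X_{e'}$, and onto it by dimension.

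Now set $w_1=2y$, $w_2=y^2$ and $\tilde x_j=x_j-e_jy$. The right side of \eqref{subst} becomes $\prod(t+\tilde x_j+e_j(z+y))$ modulo $(z+y)^2$. If $\tilde x_i=\tilde x_j$, it is unchanged on replacing $(e_i,e_j)$ by $(e_i+k,e_j-k)$ with $\tilde x$ fixed. Such a point lies on infinitely many of the $X_e$ with $e$ good. Its image lies on infinitely many of the $X_{e'}$, so $\phi(\delta)$ vanishes at the point.

Thus $\rho_e\phi(\delta)$ specializes to a quadratic form in $\tilde x$ and $y$ which is divisible by every $\tilde x_i-\tilde x_j$. As $r\geq3$, this form is zero. As $e$ runs over the good vectors, the loci $X_e\cap\{\delta=0\}$ have dense union in $\{\delta=0\}$. Hence $\phi(\delta)$ is a rational multiple of $\delta$. By Theorem \ref{pres}, $\delta$ is a primitive element of a free abelian group, so $\phi(\delta)=\pm\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
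For $\B^\dagger_{r,d}$, adjoin $y$ and apply Lemma \ref{stable}. For $\B_{r,d}$, consider the map $\B_{r,d}^\dagger\times\BGm\to\B_{r,d}$ given by $\W=\tau\oplus\tau$, with $y=c_1(\tau)$. It sends $w_1,w_2,a_i,a_i'$ to $2y,y^2,a_i+ya_i',a_i'$, and it sends $U,V$ to $U,V\otimes\tau$. So $A_d\otimes\qq=A_\qq^*(\B_{r,d})/\langle\delta\rangle$, and $A_d$ is generated by the image of $A^*(\B_{r,d})$ together with $y=w_1/2$.

Let $\phi$ be as in Lemma \ref{delta}. It induces an isomorphism $A_{d'}\otimes\qq\to A_d\otimes\qq$, and $\phi(w_1)^2\equiv w_1^2$ modulo $2$. By Theorem \ref{main}, $A^*(\B_{r,d})/2$ embeds in a product of polynomial rings over $\ff_2$, so it is reduced. Hence $\phi(w_1)\equiv w_1$ modulo $2$. It follows that $\phi$ maps $A_{d'}$ onto $A_d$, and Lemma \ref{stable} applies.
\end{proof}

\end{document}
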